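\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bn}{\overline{\mathfrak{n}}}
\newcommand{\bu}{\overline{\mathfrak{u}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

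\title{The Class One Spectrum in Unitary Branching Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $G$ is a real reductive group, $H$ is a reductive subgroup of any real rank, and $\pi$ is any irreducible unitary representation of $G$, this paper determines which class one representations of $H$ occur in the direct integral decomposition of $\pi|_H$, and with which measure class. The answer includes the complementary series and the non-tempered continuous families, and it gives the exact multiplicity of every discrete class one summand. It is expressed through the Casselman--Jacquet modules of $\pi$, and it leads to a character formula of Weyl type. For spherical complementary series of $G$ this formula has no cancellation. The pair $(SO(p,q),SO(p-1,q))$ is worked out as an example.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible unitary representation of a reductive group $G$, and let $H\subset G$ be a reductive subgroup. When $G$ is compact, there is a recipe for decomposing $\pi|_H$: restrict the character, multiply by the Weyl denominator of $H$, and read off the coefficients of the dominant exponentials. When $H$ is not compact, $\pi|_H$ is a direct integral which may mix tempered spectrum, complementary series, and continuous families of intermediate dimensions. In this paper we show that the recipe survives for the representations of $H$ of class one, that is, those with a vector fixed by a maximal compact subgroup. These representations govern the spectrum of the Laplacian on locally symmetric spaces, and their occurrence in restrictions is the local input to the Burger--Sarnak method \cite{BS}, \cite{BC}, \cite{V}.

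The general theory of branching is most complete for discretely decomposable restrictions; see Kobayashi \cite{Ko} and, recently, Kitagawa \cite{Ki2}. For a discrete series $\pi$, Harris, He and \'Olafsson \cite{HHO} prove that multiplicities are constant along continuous parameters. Their argument places $\pi|_H$ inside a multiple of $L^2(H)$, so the measure class is known in advance. Restrictions of tempered spherical functions are studied in \cite{BLYZ}. For general $\pi$, Kitagawa \cite{Ki1} shows that the support of the Harish-Chandra module over the center of $\U(\fh)$ is a union of affine subspaces. That result is algebraic, and it does not identify the unitary spectrum.

For complementary series, the explicit results known to us mostly concern groups of real rank one. They begin with Puk\'anszky \cite{Pu} and Mukunda \cite{Mu}. Discrete components were constructed by Speh and Venkataramana \cite{SV}, Zhang \cite{Z1}, \cite{Z2}, and Kobayashi and Speh \cite{KS}, and full decompositions for $O(1,N)$ were found by M\"ollers and Oshima \cite{MO}. The results below need no assumption on the rank and no model of $\pi$.

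Throughout, $G$ is the group of real points of a connected reductive algebraic group, with Cartan decomposition $G=K\exp\fs$. The subgroup $H=L\exp(\fh\cap\fs)$, where $L=H\cap K$, is closed, reductive and of Harish-Chandra class. Fix a maximal abelian subspace $\fa\subset\fh\cap\fs$ and positive roots of $\fa$ in $\fh$. Let $W$, $\rho$, $\fn$, $\bn$ and $M=Z_L(\fa)$ have their usual meaning for $H$. An invariant form $\la\,,\ra$ on $\fg$, positive on $\fs$ and negative on $\mathfrak k$, identifies $\fa_\C$ with its dual. Let $\varphi_z$, $z\in\fa_\C$, be the spherical functions of $H$, normalized so that $\varphi_\rho=1$. If $\varphi_z$ is positive definite, let $\sigma_z$ be the associated irreducible unitary representation. The \emph{class one part} $\pi^\circ$ of $\pi|_H$ is the closed $H$ span of the $L$ fixed vectors.

The weights of $\fa$ in $\fg$ cut $\fa$ into relatively open cones, which we call \emph{faces}. A face $F$ is \emph{dominant} if it lies in the closed positive chamber of $H$. Let $\fb$ be the span of $F$, and let $\fc$ be its orthogonal complement in $\fa$. A \emph{family} is a pair $(F,\xi)$ with $F$ dominant, $\xi\in\fb_\C$ and $\re\xi\in\overline F$. We write $\Lambda$ both for the pair and for the set
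$$\Lambda=\xi+i\fc\subset\fa_\C.$$
The smallest face gives tempered families, and the open faces give points. Our first result describes the shape of the decomposition.

\begin{theorem}\label{A}
Let $\pi$ be an irreducible unitary representation of $G$. There are finitely many families $\Lambda$, no two of them $W$ conjugate as sets, and constants $m(\Lambda)\in\{1,2,\ldots,\infty\}$ such that
$$\pi^\circ\cong\bigoplus_\Lambda\ m(\Lambda)\int^\oplus_{[\Lambda]}\sigma_z\,dz.$$
Here $[\Lambda]$ is the image of $\Lambda$ in $\fa_\C/W$, with the Lebesgue measure class of $\Lambda$.
\end{theorem}

For class one representations, this extends the constancy theorem of \cite{HHO} from the discrete series to the whole unitary dual. We define $m(\Lambda)$ for every family by requiring it to depend only on $[\Lambda]$ and to vanish when $[\Lambda]$ is not listed.

The main problem is to decide which families occur. Let $F$ be a dominant face, and let $G_F$, $H_F$, $L_F$, $W_F$ be the centralizers of $F$. Let $\fu_F$ and $\bu_F$ be the sums of the weight spaces of $\fg$ that are positive and negative on $F$. Put $\fn_F=\fu_F\cap\fh$ and $\bn_F=\bu_F\cap\fh$, and let $d_F=|\det\Ad|_{\fn_F}|^{1/2}$, a character of $H_F$. The algebra $R_F=\C[\fa_\C]^{W_F}$ acts on the $L_F$ fixed vectors of any $(\fh_F,L_F)$ module $Z$, by the Harish-Chandra isomorphism applied to $Z\otimes d_F$. Let $\varpi_F\in R_F$ be the product of the indivisible roots in $\fn_F$.

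Let $V$ be the Harish-Chandra module of $\pi$. Its Casselman--Jacquet module $J_F$ is the space of $\fb$ finite vectors in $\varprojlim V/\bu_F^kV$. For an $R_F$ module $X$, let $\ell_\Lambda(X)\le\infty$ be the length of its localization at the prime ideal of polynomials vanishing on $\Lambda$. When $\Lambda$ is a point, this is the dimension of a generalized weight space in the cases below. Define
$$E_F=(J_F/\bn_FJ_F)^{L_F},\qquad n(\Lambda)=\ell_\Lambda(E_F),\qquad r(\Lambda)=\ell_\Lambda(\varpi_FE_F).$$
Then $r(\Lambda)\le n(\Lambda)$. Equality holds if $\Lambda$ is \emph{regular}, meaning that no root of $H$ vanishes identically on it.

\begin{theorem}\label{B}
Let $\pi$ be an irreducible unitary representation of $G$.
\begin{enumerate}
\item For every family, $m(\Lambda)\le r(\Lambda)$, and $m(\Lambda)\ne0$ if and only if $r(\Lambda)\ne0$.
\item If $\Lambda=\{\xi\}$ is a point, then $m(\Lambda)=r(\Lambda)$.
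\item The support of $\pi^\circ$ in $\fa_\C/W$ is the union of the $[\Lambda]$ with $n(\Lambda)\neq0$.
\end{enumerate}
\end{theorem}

The numbers $n(\Lambda)$ can be computed from the character $\Theta_\pi$. By a theorem of Hecht and Schmid \cite{HS}, there are finitely many integers $a_j$ and Harish-Chandra modules $Y_j$ for $G_F$ such that
\begin{equation}\label{osborne}
\det\big(1-\Ad(g)|_{\bu_F}\big)\,\Theta_\pi(g)=\sum_ja_j\Theta_{Y_j}(g)
\end{equation}
for regular $g=g_0e^{t\gamma}$ with $g_0\in G_F$, $\gamma\in F$ and $t$ large.

\begin{theorem}\label{C}
For every family $\Lambda=(F,\xi)$,
$$n(\Lambda)=\sum_ja_j\,\ell_\Lambda\Big(\big(S(\bu_F/\bn_F)\otimes Y_j\big)^{L_F}\Big),$$
provided that the terms with $a_j<0$ are finite. If $V$ is a full spherical principal series, for instance a spherical complementary series, then one may take every $a_j=1$, with the $Y_j$ given by \eqref{ps} below.
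\end{theorem}

For discrete summands, the formula takes a familiar form.

\begin{corollary}\label{D}
Suppose $Z_G(\fa)$ is compact modulo its center, as happens when $G$ and $H$ have the same real rank. Let $\varphi_z$ be positive definite, with $z$ regular, and let $F$ be an open dominant face with $\re z\in\overline F$. Then the multiplicity of $\sigma_z$ as a discrete summand of $\pi|_H$ is the coefficient of $e^{\la z,x\ra}$ in the expansion, for $x$ far out in $F$, of
$$e^{\la\rho,x\ra}\int_M\det\big(1-\Ad(me^x)|_{\bn}\big)\,\Theta_\pi(me^x)\,dm.$$
In particular, let $G=H\times H$, and suppose that $\sigma_\eta$ and $\sigma_{\eta'}$ are full principal series. Then $\sigma_z$ occurs discretely in $\sigma_\eta\otimes\sigma_{\eta'}$ with multiplicity
$$\sum_{w,w'\in W}\dim S(\fn)^M_{\,w\eta+w'\eta'-\rho-z},$$
where the subscript denotes an $\fa$ weight space.
\end{corollary}

Finally, we treat one pair of arbitrary rank.

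\begin{proposition}\label{E}
Let $G=SO(p,q)$ and $H=SO(p-1,q)$ with $p\ge q+2$. Let $\pi$ be an irreducible, unitarizable, full spherical principal series with real parameter $\eta_1\ge\cdots\ge\eta_q\ge0$. Put
$$D_j=\{\eta_j-\tfrac12-2n\mid n=0,1,2,\ldots\}\cap[0,\infty),$$
and assume that the $D_j$ are disjoint and do not contain $0$. Then $\pi^\circ$ is multiplicity free, and
$$\pi^\circ\cong\bigoplus_{I\subset\{1,\ldots,q\}}\ \bigoplus_{\xi\in\prod_{j\in I}D_j}\ \int^\oplus_{\lambda_1>\cdots>\lambda_{q-|I|}>0}\sigma_{(\xi,i\lambda)}\,d\lambda.$$
\end{proposition}

For $q=1$ the discrete terms are those found in \cite{KS} and \cite{MO}.

Several ideas in the proofs are borrowed. Bergeron and Clozel \cite{BC} use the growth of matrix coefficients to detect complementary series in restrictions in rank one. Lemma \ref{growth} is the device of Cowling, Haagerup and Howe \cite{CHH}, and Lemma \ref{const} is a form of Harish-Chandra's theory of the constant term \cite{GV}. Constancy is deduced from analytic determinants, as in \cite{HHO}. The shape of the answer resembles the residual spectra of Langlands \cite{La} and of Heckman and Opdam \cite{HO}, although we shift no contours. Instead we remove the least tempered families by invariant differential operators. Any given family then becomes the leading term of an asymptotic expansion, and Casselman's pairing identifies that term with a piece of $J_F$.

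Two limitations should be stated. Nothing is proved about the complement of $\pi^\circ$. Also, for a family of positive dimension with $r(\Lambda)\ge2$, we obtain only $1\le m(\Lambda)\le r(\Lambda)$. We expect that $m(\Lambda)=r(\Lambda)$ always holds, but we have not proved it.

\section{A Framework for Studying the Class One Spectrum}

We first record the results that we quote. Let $F$ be a dominant face, let $\gamma\in F$, and for the moment let $V$ be any Harish-Chandra module for $G$, always understood to have finite length. For $\xi\in\fb_\C$, let $V_\xi\subset J_F$ be the generalized $\fb$ weight space of weight $\xi-\rho|_\fb$. We call $\xi$ an \emph{exponent along $F$} if $V_\xi\ne0$, and we write $v_\xi$ for the component in $V_\xi$ of $v\in V$.

\begin{itemize}
\item[(J1)] The space $J_F=\bigoplus V_\xi$ is a $(\fg,K\cap G_F)$ module, and each $V_\xi$ is a Harish-Chandra module for $G_F$. For each $s_0\in\R$, only finitely many exponents satisfy $\re\la\xi,\gamma\ra\ge s_0$, and $V$ maps onto the sum of the corresponding $V_\xi$.
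\item[(J2)] Each $v'\in V^\vee$ determines elements $v'_\xi\in V_\xi^\vee$, and every element of $V_\xi^\vee$ arises in this way. Write $f_{v,v'}$ for matrix coefficients, and put $f^\xi_{v,v'}=d_Ff_{v_\xi,v'_\xi}$ on $H_F$. For each $s_0$ there are $\epsilon,B>0$, independent of $v$ and $v'$, such that
$$(d_Ff_{v,v'})(he^{t\gamma})=\sum_{\re\la\xi,\gamma\ra\ge s_0}f^\xi_{v,v'}(he^{t\gamma})+O(e^{(s_0-\epsilon)t}),\qquad t\ge0,$$
for fixed $h\in H_F$. For $h=e^x$ with $x\in\fa$, the error is $O(e^{(s_0-\epsilon)t+B|x|})$.
\item[(J3)] If \eqref{osborne} holds, then $J_F$ and $\sum a_j\,S(\bu_F)\otimes Y_j$ agree, weight by weight, in the Grothendieck group of $G_F$.
\end{itemize}

See \cite{CM}, \cite{HS} and \cite[Chapter 4]{W}. The first sentence of (J2) is the nondegeneracy of Casselman's pairing, due to Mili\v ci\'c and to Hecht and Schmid; see \cite[Theorem 2.3]{Y}. The uniformity in (J2) comes from the usual proof. All matrix coefficients of $V$ are $O(e^{B_0|x|})$ on $\exp\fa$, and taking $v\in\bu_F^kV$ gains a factor $e^{k(B_1|x|-\epsilon_0t)}$ at $e^{x+t\gamma}$. A fixed polynomial in $\gamma$ maps $V$ into $\bu_F^kV$, and one solves the resulting differential equation in $t$. Note that $f^\xi_{v,v'}(he^{t\gamma})$ is $e^{t\la\xi,\gamma\ra}$ times a polynomial in $t$, whose degree is bounded in terms of $V_\xi$.

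Put $R=\C[\fa_\C]^W$. We write $D_p$ for the action of $p\in R$ on $L$ fixed vectors, and $D^F_q$ for the action of $q\in R_F$ on $L_F$ fixed vectors. By the construction of the Harish-Chandra isomorphism, there is $Y\in\bn_F\,\U(\fh)$, depending only on $p$ and $q$, such that
\begin{equation}\label{hc}
D^F_qD_pv-D^F_{qp}v=Yv\qquad\text{for all $L$ fixed vectors }v.
\end{equation}

Let $\varphi^F_z$ be the spherical functions of $H_F$. Put $|ke^xk'|=|x|$ for $k,k'\in L$ and $x\in\fa$. Facts (S1)--(S3) below are part of the standard theory in \cite{GV}, and (S4) is a theorem of Kostant \cite{Kos}; see also \cite[Chapter 11]{W}.

\begin{itemize}
\item[(S1)] Any fixed two-sided derivative of $\varphi_z$ is bounded by $C(1+|z|)^N\varphi_{\re z}$. For dominant $\nu,x\in\fa$ we have $\varphi_\nu(e^x)\le e^{\la\nu,x\ra}\varphi_0(e^x)$ and $1\le e^{\la\rho,x\ra}\varphi_0(e^x)\le C(1+|x|)^N$.
\item[(S2)] Let $\mathcal S$ be the closed set of $z$ for which $\varphi_z$ is positive definite. If $z\in\mathcal S$, then $|\re z|\le|\rho|$ and $-\overline z\in Wz$. Hence $\la z,z\ra$ is real and $\re z\perp\operatorname{Im}z$. A finite $W$ invariant complex measure $\mu$ on $i\fa$ is determined by $\int\varphi_z\,d\mu$.
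\item[(S3)] If $\re z$ is dominant and positive on the roots of $\fn_F$, then
$$e^{-t\la z,\gamma\ra}(d_F\varphi_z)(he^{t\gamma})\longrightarrow c_F(z)\varphi^F_z(h)\quad\text{in }C^\infty(H_F)\text{ as }t\to\infty.$$
By the Gindikin--Karpelevich formula, $b_F=\varpi_Fc_F$ is $W_F$ invariant, holomorphic and nowhere zero on the set where $\re\la z,\alpha\ra\ge0$ for all roots $\alpha$ of $\fn_F$. It has polynomial growth there when $\re z$ is bounded.
\item[(S4)] Let $I(z)$ be the spherical principal series induced from the minimal parabolic with nilradical $\bn$. If $\re z$ is dominant, then $I(z)^\vee$ is the fiber at $-z$ of the free $R$ module $\U(\fh)/\U(\fh)\fl$. In particular, every nonzero submodule of $I(z)$ contains the $L$ fixed vector.
\end{itemize}

Now let $V$ be the Harish-Chandra module of $\pi$, with inner product $(\,|\,)$, and put $E=V^L$. This space has countable dimension and is dense in the $L$ fixed vectors of $\pi$. For $v,v'\in E$, the spectral theorem gives a $W$ invariant measure $\mu_{v,v'}$ on $\mathcal S$ such that
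$$f_{v,v'}(h)=(\pi(h)v|v')=\int\varphi_z(h)\,d\mu_{v,v'}(z),\qquad h\in H.$$
Put $\mu_v=\mu_{v,v}$. Since $\mu_{D_pv,v'}=p\,\mu_{v,v'}$, all moments of these measures are finite.

The closed $H$ span of $v\in E$ is $\int^\oplus\sigma_z\,d\mu_v$ over $\mathcal S/W$, and $v$ corresponds to the field of unit $L$ fixed vectors $\one_z$. If $v'\in V$ is arbitrary and $(u_z)$ is its projection to this span, then
\begin{equation}\label{fiber}
(\pi(h)Xv|v')=\int(\sigma_z(h)X\one_z|u_z)\,d\mu_v(z),\qquad X\in\U(\fh).
\end{equation}
The $L$ types of the $u_z$ lie in a fixed finite set, and $(1+|z|)^N\|u_z\|$ is $\mu_v$ integrable for every $N$. We study the integrand in the next two Lemmas. In both, $u$ is a vector of $\sigma_z$ whose $L$ types lie in a fixed finite set, and the constants do not depend on $z$ or $u$.

\begin{lemma}\label{growth}
For $X\in\U(\fh)$, we have $|(\sigma_z(h)X\one_z|u)|\le C(1+|z|)^N\|u\|\,\varphi_{\re z}(h)$ for all $h\in H$.
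\end{lemma}

\begin{proof}
Let $\nu=\re z$, and let $P_\tau$ be the projection onto an $L$ type $\tau$. By (S1),
\begin{align*}
\|P_\tau\sigma_z(h)X\one_z\|^2&\le(\dim\tau)^2\int_L|(\sigma_z(h^{-1}kh)X\one_z|X\one_z)|\,dk\\
&\le C(1+|z|)^N\int_L\varphi_\nu(h^{-1}kh)\,dk.
\end{align*}
The last integral is $\varphi_\nu(h^{-1})\varphi_\nu(h)$. This equals $\varphi_\nu(h)^2$, because $-\nu\in W\nu$.
\end{proof}

Fix $h\in H_F$, and for $q\in R_F$ put
$$\psi_q(t)=d_F(he^{t\gamma})\,(\sigma_z(he^{t\gamma})D^F_q\one_z|u).$$

\begin{lemma}\label{const}
Suppose $\re\la wz,\gamma\ra\le s_0$ for all $w\in W$. Then
$$|\psi_{\varpi_F}(t)|\le C(1+|z|)^N\|u\|e^{s_0t},\qquad t\ge0.$$
If $\re s=s_0$, then the mean $\lim_{T\to\infty}T^{-1}\int_0^Te^{-st}\psi_{\varpi_F}(t)\,dt$ exists. It vanishes unless $\la wz,\gamma\ra=s$ for some $w$. For $u=\one_z$ it equals
$$\sum_{w\in W_F\backslash W,\ \la wz,\gamma\ra=s}b_F(wz)\varphi^F_{wz}(h).$$
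\end{lemma}

\begin{proof}
Call a function of $t\geq0$ \emph{small} if it is bounded by $C(1+|z|)^N\|u\|e^{(s_0-\epsilon)t}$ for some fixed $\epsilon>0$. If $Y\in\bn_F$ has weight $-\alpha$, then in any unitary representation $\sigma$,
\begin{equation}\label{move}
(\sigma(he^{t\gamma})Yx|u)=-e^{-t\la\alpha,\gamma\ra}(\sigma(he^{t\gamma})x|(\Ad(h)Y)u).
\end{equation}
The Casimir operator gives $\|Y'u\|\le C(1+|z|)\|u\|$ for fixed $Y'\in\fh$. Hence \eqref{hc}, Lemma \ref{growth} and (S1) show that $\psi_{pq}-p(z)\psi_q$ is small for $p\in R$. Regarding $\gamma$ as an element of $R_F$, we also have $\psi_q'=\psi_{\gamma q}$.

The algebra $R_F$ is free over $R$, and the map
$$\operatorname{Tr}:R_F\to R,\qquad\operatorname{Tr}(q)(z)=\sum_{w\in W_F\backslash W}(q/\varpi_F)(wz),$$
defines a perfect pairing on it \cite{D}. Choose dual bases $q_i$ and $q_i^*$. Put $p_{ij}=\operatorname{Tr}(\gamma q_iq_j^*)$, and put $Q_y=\sum_iq_i^*(y)q_i$ for $y\in\fa_\C$. Then
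$$(\gamma-\la y,\gamma\ra)Q_y=\sum_{i,j}q_i^*(y)\,(p_{ij}-p_{ij}(y))\,q_j,\qquad\varpi_F=\sum_i\operatorname{Tr}(\varpi_Fq_i^*)\,q_i.$$
It follows that
$$\psi_{Q_y}'-\la y,\gamma\ra\psi_{Q_y}\quad(y\in Wz)\qquad\text{and}\qquad\psi_{\varpi_F}-\sum_{w\in W_F\backslash W}\psi_{Q_{wz}}$$
are small. Variation of constants gives the stated bound. It also shows that $e^{-s_0t}\psi_{Q_y}(t)\to0$ if $\re\la y,\gamma\ra<s_0$, and that $e^{-t\la y,\gamma\ra}\psi_{Q_y}(t)$ has a limit $A(y)$ if $\re\la y,\gamma\ra=s_0$. So the mean is the sum of the $A(wz)$ with $\la wz,\gamma\ra=s$.

It remains to compute $A(y)$ when $u=\one_z$. The relevant $y$ maximize $\re\la\cdot,\gamma\ra$ on their $W$ orbits. Thus they lie in the set $\Omega$ where $\re y$ is $W_F$ conjugate to a dominant element. Now $\psi_q$ is a derivative of $\varphi_y$, so by (S1) the argument above applies to every $y\in\Omega$, locally uniformly, with $s_0=\re\la y,\gamma\ra$. Hence $A$ is continuous on $\Omega$. On the dense subset where $\re y$ is positive on the roots of $\fn_F$, only the trivial coset attains the maximum. There (S3) gives $A(y)=b_F(y)\varphi^F_y(h)$, and the Lemma follows.
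\end{proof}

Let $\nu\in\overline F$. We say that $v\in E$ is \emph{$(\nu,\gamma)$ extremal} if $\mu_v$ almost every $z$ satisfies either $\re z=\nu$ or $\re\la z,\gamma\ra<\la\nu,\gamma\ra$. The next Proposition connects spectral measures with Jacquet modules. We abbreviate $D^F_{\varpi_F}v$ to $\varpi v$.

\begin{proposition}\label{key}
Let $v$ be $(\nu,\gamma)$ extremal, and let $\Lambda=(F,\xi)$ with $\re\xi=\nu$.
\begin{enumerate}
\item Each set $\{\re z=\nu,\ \la z,\gamma\ra=s\}$ is covered, up to a $\mu_v$ null set, by the sets $\xi'+i\fc$ that it contains for which $\xi'$ is an exponent along $F$.
\item For $v'\in E$ and $h\in H_F$,
$$f^\xi_{\varpi v,v'}(h)=|W/W_F|\int_\Lambda b_F(z)\varphi^F_z(h)\,d\mu_{v,v'}(z).$$
\item Suppose $\la\xi',\gamma\ra\ne\la\xi,\gamma\ra$ for all exponents $\xi'\ne\xi$. Then $\gamma$ acts on $\varpi v_\xi$ by a scalar. If $\mu_v(\Lambda)=0$, then $\varpi v_\xi=0$.
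\end{enumerate}
\end{proposition}

\begin{proof}
Put $s_0=\la\nu,\gamma\ra$, and let $v'\in V$. By \eqref{fiber} and Lemma \ref{const}, we have $(d_Ff_{\varpi v,v'})(he^{t\gamma})=O(e^{s_0t})$. So in (J2) the coefficient of $e^{st}$ vanishes for $\re s>s_0$. For $\re s=s_0$ it is constant in $t$, and it is given by a mean. By dominated convergence, we may take this mean under the integral in \eqref{fiber}. For $v'\in E$ the result is
\begin{equation}\label{mean}
\sum_{\la\xi',\gamma\ra=s}f^{\xi'}_{\varpi v,v'}(h)=|W/W_F|\int_{\re z=\nu,\ \la z,\gamma\ra=s}b_F(z)\varphi^F_z(h)\,d\mu_{v,v'}(z).
\end{equation}

Replace $h$ by $he^x$ with $x\in\fb$, and multiply by $e^{-\la\nu,x\ra}$. The left side is an exponential polynomial in $x$, and the right side is the Fourier transform of a finite measure on $\fb$. So this measure is a finite sum of atoms, and comparing atoms gives (2). Subtracting the identities (2) from \eqref{mean}, we find that the integral over the complement of the sets $\xi'+i\fc$ vanishes for all $h$. Now $e^\nu$ is a character of $H_F$, and $b_F$ has no zeros with real part $\nu$. So the uniqueness statement in (S2), applied to $H_F$, gives (1).

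Under the hypothesis of (3), the coefficient of $e^{t\la\xi,\gamma\ra}$ comes from $\xi$ alone. It is constant in $t$ for every $v'\in V$, so the nondegeneracy in (J2) gives the first claim. If $\mu_v(\Lambda)=0$, then (1) and Lemma \ref{const} show that this coefficient vanishes for every $v'\in V$. Nondegeneracy gives $\varpi v_\xi=0$.
\end{proof}

\section{A Decomposition Theorem}

In this section we prove Theorem \ref{A}. The following Lemma removes the fastest growing part of a matrix coefficient. We will apply it both to $G$ and to $G_F$, so we do not assume unitarity.

\begin{lemma}\label{peel}
Let $f$ be the restriction to $H$ of a matrix coefficient of a Harish-Chandra module for $G$, multiplied by a positive character of $H$. Suppose $f=\int\varphi_z\,d\mu$, where $\mu$ is a complex measure on $\{|\re z|\le r\}$ with finite moments. Then there are $\delta>0$ and $p_0\in R$ such that, for every multiple $p\in R$ of $p_0$,
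$$\Big|\int p(z)\varphi_z(h)\,d\mu(z)\Big|\le C_p\,e^{(r-\delta)|h|}\varphi_0(h).$$
Moreover, $p_0$ is a product of factors $\la z,\gamma\ra-s$ with $\gamma\in\fa$, $|\gamma|=1$ and $\re s=r$.
\end{lemma}

\begin{proof}
The character only shifts the exponents. For $p\in R$, the function $D_pf=\int p\varphi_z\,d\mu$ is of the same kind as $f$, for the same module. Let $\gamma$ be a dominant unit vector, lying in a face $F$. By (S1), the expansion of $(d_FD_pf)(he^{t\gamma})$ has no terms $t^ke^{st}$ with $\re s>r$. Put
$$p_\gamma(z)=\prod_s\prod_{w\in W}(\la wz,\gamma\ra-s)^n.$$
Here $s$ runs over the finitely many values $\la\xi,\gamma\ra$ of exponents that have real part $r$, and $n$ exceeds the degrees in $t$ that can accompany them.

By \eqref{hc} and (S1), applying $D_{p_\gamma}$ to $D_pf$ has the same effect on the terms with $\re s=r$ as applying $D^F_{p_\gamma}$. Indeed, a right derivative by $\bn_F$ is a left derivative times a decaying exponential in $t$. The operator $D^F_{p_\gamma}$ kills these terms, because $(\gamma-s)^n$ divides $p_\gamma$ in $R_F$.

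So if $p$ is a multiple of $p_\gamma$, only the error term of (J2) remains when $s_0=r$. It gives $e^{\la\rho,x\ra}|D_pf(e^x)|\le C_pe^{(r-\delta)|x|}$ on a conical neighborhood of $\gamma$. Neither $\delta$ nor the neighborhood depends on $p$. Finitely many such neighborhoods cover the closed positive chamber. Let $p_0$ be the product of the corresponding $p_\gamma$.
\end{proof}

Let $\mathcal F$ be the set of families $(F,\xi)$ such that $\xi$ is an exponent of $V$ along $F$ and $|\re\xi|\le|\rho|$. It is finite by (J1). Let $\mathcal N$ consist of $0$ and the $W$ conjugates of the real parts of its members.

\begin{lemma}\label{real}
For $v\in E$, we have $\re z\in\mathcal N$ for $\mu_v$ almost every $z$.
\end{lemma}

\begin{proof}
Suppose not, and let $r>0$ be the essential supremum of $|\re z|$ on the set where $\re z\notin\mathcal N$. Consider the invariant polynomial
$$\prod_{\nu\in\mathcal N,\ |\nu|\ge r}\big(\la z,\nu\ra-|\nu|^2\big).$$
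By (S2), it vanishes at every $z\in\mathcal S$ whose real part is one of these $\nu$. It has no other zeros in $\mathcal S$ with $|\re z|\le r$. After applying it to $v$, we may assume that $r$ is the essential supremum of $|\re z|$ on all of $\mathcal S$. We may also assume that $\{\re z=\nu\}$ is null for every $\nu\in\mathcal N$ of norm $r$.

Apply Lemma \ref{peel} to $f_{v,v}$, taking $\delta<r$, and put $v_1=D_{p_0}v$. On $\mathcal S$, the function $|p_0|^2$ is a polynomial multiple of $p_0$. Hence
$$\int|\varphi_z(h)|^2d\mu_{v_1}(z)=\int_Lf_{v_1,v_1}(h^{-1}kh)\,dk\le Ce^{2(r-\delta)|h|}\varphi_0(h)^2.$$
So $e^{-(r-\delta/2)|h|}\varphi_z(h)$ is square integrable on $H$ for $\mu_{v_1}$ almost every $z$. Taking $\re z$ dominant and using (S3) with $\gamma=\re z$, we see that this forces $|\re z|\le r-\delta/2$.

Thus the zero set of $p_0$ has positive $\mu_v$ measure. If $|\re z|\le r$, a factor $\la z,\gamma\ra-s$ of $p_0$ can vanish only when $\re z=r\gamma$. Therefore some set $\{\re z=\nu\}$ with $|\nu|=r$ has positive measure, and we may take $\nu$ dominant. The vector $v$ is $(\nu,\nu)$ extremal, and $\la z,\nu\ra=|\nu|^2$ almost everywhere on this set. Proposition \ref{key}(1) gives $\nu\in\mathcal N$, a contradiction.
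\end{proof}

For dominant $\nu\in\fa$, put
$$p_\nu(z)=\prod_{\nu'\in\mathcal N,\ |\nu'|>|\nu|}\big(\la z,\nu'\ra-|\nu'|^2\big),\qquad E^\nu=D_{p_\nu}E.$$
The polynomial $p_\nu$ has no zeros with real part $\nu$. For $v\in E^\nu$, the measure $\mu_v$ involves only real parts $\nu'\in\mathcal N$ with $|\nu'|\le|\nu|$, and these satisfy $\la\nu',\nu\ra<|\nu|^2$ unless $\nu'=\nu$. Consequently,
\begin{equation}\label{ext}
\text{every $v\in E^\nu$ is $(\nu,\gamma)$ extremal for all dominant $\gamma$ near $\nu$.}
\end{equation}

For a family $\Lambda$, let $\Lambda'$ be obtained from $\Lambda$ by deleting all $W$ translates of the members of $\mathcal F$ of smaller dimension.

\begin{lemma}\label{ac}
For $v,v'\in E$, the restriction of $\mu_{v,v'}$ to $\Lambda'$ is $g_{v,v'}(z)\,dz$, where $g_{v,v'}$ is a quotient of real analytic functions on $\Lambda$.
\end{lemma}

\begin{proof}
Write $\Lambda=(F,\xi)$ and $\nu=\re\xi$, and take $\gamma\in F$ near $\nu$. Since $p_\nu$ has no zeros on $\Lambda$, we may assume $v\in E^\nu$. Write $H_F=H_1\times\exp\fb$, where $H_1$ has Cartan subspace $\fc$. By Proposition \ref{key}(2), Lemma \ref{peel} applies to $f^\xi_{\varpi v,v'}$, for the pair $(G_F,H_1)$ and $r=0$. We obtain a polynomial $p_0$ such that
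$$f_1=\int_\Lambda p_0\,b_F\,\varphi^F_z\,d\mu_{v,v'}$$
is $O(e^{-\delta|h|}\varphi_0^F(h))$ on $H_1$. So $f_1$ is square integrable on $H_1$, and its spherical transform is holomorphic near $i\fc$. By the spherical Plancherel theorem, $p_0b_F\mu_{v,v'}|_\Lambda$ is this transform times the Plancherel density of $H_1$, which is real analytic.

It remains to show that the zeros of $p_0$ in $\Lambda'$ form a $\mu_v$ null set. They lie on finitely many hyperplanes $\la z,\gamma_1\ra=s$ of $\Lambda$, with $0\neq\gamma_1\in\fc$. Using $W_F$, we may assume that $\gamma_1$ is dominant for $H_1$. For small $\epsilon>0$, the element $\gamma'=\gamma+\epsilon\gamma_1$ is dominant and near $\nu$, and it lies in a face $F'$ of larger dimension than $F$. The function $\la z,\gamma'\ra$ is constant on our hyperplane. By \eqref{ext} and Proposition \ref{key}(1), the hyperplane is covered up to a null set by members of $\mathcal F$ with face $F'$. These have smaller dimension than $\Lambda$, so they do not meet $\Lambda'$.
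\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{key}(1) to $E^\nu$ with $\gamma=\nu$, for each dominant $\nu\in\mathcal N$. Together with Lemma \ref{real}, this shows that every $\mu_v$ is carried by the $W$ translates of the members of $\mathcal F$. By induction on dimension, it is carried by the translates of the sets $\Lambda'$. By Lemma \ref{ac}, two distinct such translates meet in a null set. So $\pi^\circ$ is a finite sum of pieces, each absolutely continuous on one $[\Lambda]$.

Since $E$ is dense in the $L$ fixed vectors, the multiplicity at almost every $z\in\Lambda'$ is the rank of the matrix $(g_{v,v'}(z))$, where $v$ and $v'$ run over a countable basis of $E$. Each minor is a quotient of real analytic functions on the connected manifold $\Lambda$. It therefore vanishes either identically or only on a null set. Hence the rank is almost everywhere equal to a constant $m(\Lambda)$.
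\end{proof}

\section{An Occurrence Theorem}

In this section we prove Theorem \ref{B}. So far we have seen only the part of $J_F$ that comes from $L$ fixed vectors. The next Lemma shows that nothing else matters at dominant parameters.

\begin{lemma}\label{gen}
Let $X$ be an $(\fh,L)$ module, and let $\re z$ be dominant. After localization at $z$, the $R_F$ module $(X/\bn_FX)^{L_F}$ is generated by the image of $X^L$.
\end{lemma}

\begin{proof}
The assertion passes to direct sums and quotients. So we may take $X=\U(\fh)\otimes_{\U(\fl)}\tau$ with $\tau$ finite dimensional. Then $Z=X/\bn_FX$ equals $\U(\fh_F)\otimes_{\U(\fl_F)}\tau$, and $Z^{L_F}$ is finitely generated over $R_F$. If the assertion fails, Nakayama's lemma gives a nonzero functional $\lambda$ on $Z^{L_F}$ which kills the image of $X^L$ and transforms under $R_F$ by evaluation at $z$.

Regard $\lambda$ as an $L_F$ fixed eigenvector in the dual of $Z\otimes d_F$. By (S4) for $H_F$, it generates a quotient of $I^F(z)^\vee$, where $I^F(z)$ is the principal series of $H_F$. Dually, we obtain a nonzero map $Z\otimes d_F\to I^F(z)$, given on $L_F$ fixed vectors by $\lambda$. Frobenius reciprocity and induction in stages produce a nonzero map $X\to I(z)$ that kills $X^L$. Its image has no $L$ fixed vector, which contradicts (S4).
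\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $\Lambda=(F,\xi)$, and put $\nu=\re\xi$. Choose $\gamma\in F$ near $\nu$ that satisfies the hypothesis of Proposition \ref{key}(3). This excludes only countably many proper subspaces of $\fb$. For $v\in E$, let $\overline v$ be the image of $v_\xi$ in $E_F$. By \eqref{hc}, we have $\overline{D_pv}=p\,\overline v$ for $p\in R$. By (J1) and Lemma \ref{gen}, the vectors $\overline v$ generate the localization of $E_F$ at $\Lambda$. The same is then true of the vectors $\overline{D_pv}$, for any fixed $p\in R$ that does not vanish identically on $\Lambda$.

\emph{We show that $m(\Lambda)\le r(\Lambda)$.} Let $v'\in E^\nu$ and $x\in\bn_FV$. Use \eqref{move} to move the element of $\bn_F$ onto $v'$. Then apply \eqref{fiber} and Lemma \ref{growth} with the two vectors interchanged. This gives
$$(d_Ff_{x,v'})(he^{t\gamma})=O(e^{(\la\nu,\gamma\ra-\epsilon)t}),$$
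so $f^\xi_{x,v'}=0$. Thus $f^\xi_{x,v'}$, for general $x\in V$, depends only on the image of $x_\xi$ in $J_F/\bn_FJ_F$.

Let $k\le m(\Lambda)$ be finite. Choose $v_1,\ldots,v_k\in E^\nu$ with $\det(g_{v_i,v_j})\not\equiv0$. Suppose that $\sum q_i\varpi_F\overline v_i=0$, with $q_i\in R_F$. Pairing with $v_j$ and using Proposition \ref{key}(2), we obtain
$$\sum_i\int_\Lambda q_i\,b_F\,\varphi^F_z\,d\mu_{v_i,v_j}=0.$$
By (S2), $\sum_iq_ig_{v_i,v_j}=0$ on $\Lambda$ for every $j$. So every $q_i$ vanishes on $\Lambda$. If $\mathfrak p$ is the ideal of $\Lambda$, it follows that the submodule generated by the $\varpi_F\overline v_i$ maps onto $(R_F/\mathfrak p)^k$. Hence $r(\Lambda)\ge k$.

\emph{We show that $m(\Lambda)=0$ implies $r(\Lambda)=0$.} Choose $p\in R$ that vanishes on all members of $\mathcal F$ of smaller dimension than $\Lambda$, but not identically on $\Lambda$. If $m(\Lambda)=0$, then $\mu_v(\Lambda)=0$ for every $v\in D_pE^\nu$. By Proposition \ref{key}(3), $\varpi_F\overline v=0$ for these $v$. They generate the localization of $E_F$, so $r(\Lambda)=0$. This proves (1).

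\emph{We prove (2).} Here $\fb=\fa$ and $R_F=\C[\fa_\C]$. The localization of $E_F$ is its generalized weight space $E_{F,\xi}$, which is generated over $R_F$ by the $\overline v$ with $v\in E^\nu$. The admissible choices of $\gamma$ span $\fa$, so Proposition \ref{key}(3) shows that $R_F$ acts on each $\varpi_F\overline v$ by scalars. Therefore $v\mapsto\varpi_F\overline v$ maps $E^\nu$ onto $\varpi_FE_{F,\xi}$. By the same Proposition, this map kills every $v$ with $\mu_v(\{\xi\})=0$. So it factors through the spectral projection onto the $L$ fixed vectors with parameter $\xi$, which form a space of dimension $m(\Lambda)$. Hence $r(\Lambda)\le m(\Lambda)$.

\emph{We prove (3).} By Theorem \ref{A}, the support is the union of the closed sets $[\Lambda]$ with $m(\Lambda)\neq0$. These families have $n(\Lambda)\ne0$ by (1).

Conversely, suppose that $[\Lambda]$ is not contained in the support, and choose $z_0\in\Lambda$ outside it. Consider the $W$ translates $\xi_1+i\fc_1$ of the occurring families with $|\re\xi_1|\ge|\nu|$. Since $\re\xi_1\perp\fc_1$, a point of $\xi_1+\fc_{1,\C}$ whose real part has norm $|\nu|$ must lie in $\xi_1+i\fc_1$. So $z_0$ lies in none of these complexifications, and some $p\in R$ vanishes on all of them but not at $z_0$.

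For $v\in D_pE$, the measure $\mu_v$ involves only real parts in $\mathcal N$ of norm less than $|\nu|$. If $\gamma$ is close enough to $\nu$, then \eqref{fiber} and Lemma \ref{growth} give $(d_Ff_{v,v'})(e^{t\gamma})=O(e^{(\la\nu,\gamma\ra-\epsilon)t})$ for all $v'\in V$. By (J2), $v_\xi=0$. These $v$ generate the localization of $E_F$, so $n(\Lambda)=0$.
\end{proof}

\section{A Character Formula}

Fix a family $\Lambda=(F,\xi)$ and an element $\gamma\in F$. Let $\mathcal O$ be the category of $(\fh,L_F)$ modules that are direct sums of generalized $\fb$ weight spaces, with finitely many weights in each half space $\re\la\cdot,\gamma\ra\ge s_0$. As before, we shift weights by $\rho|_\fb$, and we compare them by $\re\la\cdot,\gamma\ra$. The character of $\pi$ records only composition factors, so we need the following exactness statement.

\begin{lemma}\label{exact}
The function $X\mapsto\ell_\Lambda\big((X/\bn_FX)^{L_F}\big)$ is additive on short exact sequences in $\mathcal O$.
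\end{lemma}

\begin{proof}
It suffices to show that $H_1(\bn_F,X)^{L_F}$ vanishes after localization at $\Lambda$. Only its part of weight $\xi$ matters. If $X$ has no weights above $\xi$, then $\bn_F\otimes X$ does not have the weight $\xi$, and we are done. In general, use the long exact sequence and induction on the number of weights above $\xi$. This reduces us to the case $X=\U(\bn_F)Z$, where $Z$ is a generalized weight space killed by $\fn_F$.

Normalize the Casimir operators $\Omega$ of $\fh$ and $\Omega_F$ of $\fh_F$ so that they correspond to $\la z,z\ra$ in $R$ and in $R_F$. They agree on $Z$. The weight $\xi$ part of $\bn_F\otimes X$ is a quotient of $B\otimes Z$, where $B$ is a $\fb$ weight space of $\bn_F\otimes\U(\bn_F)$ and so has finite dimension. On it, $1\otimes\Omega$ is induced by $T=1\otimes\Omega_F$. We claim that
\begin{equation}\label{cayley}
\prod_{(\beta,\delta)}\big(T-\la z+\beta,z+\beta\ra-c_\delta\big)=0\quad\text{on }(B\otimes Z)^{L_F}.
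\end{equation}
Here $\delta\otimes e^\beta$ runs over the irreducible $M\exp\fa$ constituents of $B^*$, with multiplicity, and $c_\delta\ge0$ is the Casimir eigenvalue of $\delta$. The coefficients of this polynomial in $T$ lie in $R_F$.

To prove the claim, let $P=\U(\fh_F)/\U(\fh_F)\fl_F$. Then
$$(B\otimes Z)^{L_F}=\Hom_{\fh_F,L_F}(B^*\otimes P,\,Z\otimes d_F),$$
where $R_F$ acts through $P$ and $T$ acts through the Casimir operator of $B^*\otimes P$. Since $P$ is free over $R_F$, it suffices to check the identity on generic fibers, where $P$ becomes $I^F(z)$. The module $B^*\otimes I^F(z)$ is filtered by the principal series induced from $\delta\otimes e^{z+\beta}$. On these, the Casimir operator acts by $\la z+\beta,z+\beta\ra+c_\delta$. This proves \eqref{cayley}.

By the Casselman--Osborne lemma \cite{CO}, $T$ acts on $H_1(\bn_F,X)^{L_F}$ as $\la z,z\ra\in R_F$. So the weight $\xi$ part of this space is killed by
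$$\prod_{(\beta,\delta)}\big(2\la z,\beta\ra+|\beta|^2+c_\delta\big).$$
Each $\beta$ is a nonzero sum of positive roots, and $\re z$ is dominant on $\Lambda$. Hence every factor has positive real part on $\Lambda$, and the localization vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the $(\fg,K\cap G_F)$ modules in $\mathcal O$ whose weight spaces are Harish-Chandra modules for $G_F$. Each has a finite filtration whose quotients either are simple or have all their weights below $\xi$. Quotients of the second kind contribute nothing to the function in Lemma \ref{exact}. A simple module is determined by its top weight space. So the multiplicities of the remaining quotients are determined by the classes of the weight spaces in the Grothendieck group of $G_F$.

Put $N_j=\U(\fg)\otimes_{\U(\fg_F+\fu_F)}Y_j$. By (J3) and Lemma \ref{exact}, our function takes the same value on
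$$J_F\oplus\bigoplus_{a_j<0}N_j^{\oplus|a_j|}\qquad\text{and}\qquad\bigoplus_{a_j>0}N_j^{\oplus a_j}.$$
Choose an $H_F$ stable complement to $\bn_F$ in $\bu_F$. The Poincar\'e--Birkhoff--Witt theorem then gives $N_j/\bn_FN_j\cong S(\bu_F/\bn_F)\otimes Y_j$, and the formula follows.

Now let $V=I_G(\eta)$ be a spherical principal series. Let $W(G)$ and $W(G_F)$ be the Weyl groups of a maximal abelian subspace of $\fs$ containing $\fa$. The determinant in \eqref{osborne} is positive for large $t$. So the formula for induced characters shows that \eqref{osborne} holds with all $a_j=1$ and with the modules
\begin{equation}\label{ps}
Y_w=I_{G_F}(w\eta)\otimes|\det\Ad|_{\fu_F}|^{-1/2},\qquad w\in W(G_F)\backslash W(G).
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Since $z$ is regular, Theorem \ref{B}(2) shows that the multiplicity is $n(\{z\})$. Here $L_F=M$, $\bn_F=\bn$, and the $Y_j$ have finite dimension. Thus \eqref{osborne} extends $\Theta_\pi$ continuously from the regular elements of $G_F$ to the points $me^x$. It identifies the integrand with the character of $\sum a_jS(\bu_F/\bn)\otimes Y_j$. Integration over $M$ picks out the invariants, so the first statement is Theorem \ref{C}.

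For $G=H\times H$ we have $\bu_F/\bn\cong\bn$. By \eqref{ps}, the $Y_j$ restrict to the characters $e^{w\eta+w'\eta'-2\rho}$ of $M\exp\fa$. The second statement follows, since $\bn$ is dual to $\fn$.
\end{proof}

\section{The Pair $(SO(p,q),SO(p-1,q))$}

In this section we prove Proposition \ref{E}. Here $\fa=\R^q$ is maximal abelian for both groups, and both restricted root systems have type $B_q$. The half sum of positive roots for $G$ is $\rho+(\frac12,\ldots,\frac12)$. We need one calculation.

\begin{lemma}\label{rankone}
Suppose $p\ge q+2$. For any spherical principal series $Y$ of $G$, the $R$ module $Y^L$ has generic rank one.
\end{lemma}

\begin{proof}
Identify $\fs$ with the $p$ by $q$ matrices. Split such a matrix into a $p-1$ by $q$ block $X$ and a row $y$, and put $A=X^TX$. Since $p-1>q$, the $L$ invariant polynomials are the $O(q)$ invariant polynomials in the symmetric matrix $A$ and the vector $y$. These are freely generated by $\operatorname{tr}A^j$ and $yA^{j-1}y^T$ for $1\le j\le q$. Equivalently, they are freely generated by the coefficients of the characteristic polynomials of $A$ and of $A+y^Ty$. Therefore
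$$S(\fs)^L=S(\fs\cap\fh)^L\otimes S(\fs)^K.$$
It follows that $(\U(\fg)/\U(\fg)\mathfrak k)^L$ is free of rank one over $R\otimes\mathbb D(G/K)$, where $\mathbb D(G/K)$ is the algebra of invariant differential operators. By (S4) for $G$, the module $Y$ has the same composition factors as a fiber of $\U(\fg)/\U(\fg)\mathfrak k$ over $\mathbb D(G/K)$. Generic rank is additive, so the Lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{E}]
For a dominant face $F$,
$$G_F=\prod_{a=1}^kGL(n_a,\R)\times SO(p',q'),\qquad H_F=\prod_{a=1}^kGL(n_a,\R)\times SO(p'-1,q'),$$
where $p-p'=q-q'=\sum n_a$. We apply Theorem \ref{C} with the modules \eqref{ps}. Suppose some $n_a>1$. Then the Casimir operator of $\mathfrak{sl}(n_a)$ satisfies a polynomial equation on each $\fb$ weight space of $S(\bu_F/\bn_F)\otimes Y_w$. It is nonconstant on $\Lambda$, so $n(\Lambda)=0$.

Now suppose that every $n_a=1$. Then $\Lambda=(\xi_1,\ldots,\xi_k,i\R^{q-k})$ with $\re\xi_1\ge\cdots\ge\re\xi_k\ge0$. The space $\bu_F/\bn_F$ is a sum of $k$ lines on which $SO(p'-1,q')$ acts trivially. The $a$-th factor $GL(1,\R)$ acts on the $a$-th line by $t^{-1}$. The signs in $GL(1,\R)^k$ belong to $L_F$ and act trivially on $Y_w$, so only monomials of even degree in each variable contribute. By Lemma \ref{rankone}, each such monomial of the correct weight contributes $1$. Hence $n(\Lambda)$ is the number of ways to choose distinct indices $j_1,\ldots,j_k$ and signs such that
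$$\xi_a\in\pm\eta_{j_a}-\tfrac12-2\mathbb Z_{\ge0},\qquad a=1,\ldots,k.$$

Since $\re\xi_a\ge0$, all signs are positive and $\xi_a\in D_{j_a}$. The $D_j$ are disjoint and omit $0$. So $n(\Lambda)\le1$, and $\Lambda$ is regular when $n(\Lambda)=1$. Theorem \ref{B}(1) now gives $m(\Lambda)=n(\Lambda)$, and the Proposition follows from Theorem \ref{A}.
\end{proof}

For example, take $q=2$, $p\ge7$ and $\eta=(2,t)$. At $t=0$ the principal series is unitarily induced from a complementary series of $SO(p-1,1)$. By Kostant's criterion \cite{Kos} it is irreducible for $0\le t<1$. It is also Hermitian in this range, so it remains unitary. For $\frac12<t<1$, the class one part of its restriction has four pieces, each with multiplicity one. They are the tempered plane, the two non-tempered lines $(\frac32,i\R)$ and $(t-\frac12,i\R)$, and the discrete summand $\sigma_{(3/2,\,t-1/2)}$.

\end{document}
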